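\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Sh}{\operatorname{Sh}}

\title[Almost tiling with every rotation]{Sets that almost tile space with every rotation of the cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinhaus asked for a set that has exactly one point on every congruent copy of the integer lattice. Such a set exists in the plane and does not exist in dimension four or higher. In dimension three the question is open. We construct a set $S\subseteq\RR^3$ such that, for every congruent copy of $\ZZ^3$, all but finitely many of its rational translates contain exactly one point of $S$. In particular, $S$ tiles with every rotation of $\ZZ^3$ almost everywhere with respect to every Banach measure. We also construct a set that packs with every rotation of $\ZZ^3$ and misses only $O(m^{1+\epsilon})$ of the $m^3$ translates of order $m$ of any given copy. We do not know if the exceptions can be removed.
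\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Copies of a lattice and fundamental domains}
A \textit{copy} of $\ZZ^d$ is a set $x+\rho\ZZ^d$, where $x\in\RR^d$ and $\rho$ is a rotation. Allowing reflections would give no further copies. A set $S$ is a \textit{fundamental domain} of a lattice $L$ if every translate of $L$ contains exactly one point of $S$. This says that $S$ tiles with $L$, with no exceptional points. If every translate of $L$ contains at most one point of $S$ then $S$ \textit{packs} with $L$.

The \textit{rational translates} of the copy $\Lambda=x+\rho\ZZ^d$ are the copies
$$
\Lambda+\rho v,\qquad v\in\QQ^d/\ZZ^d .
$$
The $m^d$ of them with $mv\in\ZZ^d$ will be called the \textit{translates of order $m$} of $\Lambda$.

\subsection{Common fundamental domains and the Steinhaus problem}
For two lattices the existence of common fundamental domains is well understood. If the volumes are equal there is a measurable one \cite{HW}, extending earlier work in \cite{K97}, and it can be taken bounded \cite{GK}. If the volumes differ, a bounded set can tile with the denser lattice and pack with the other \cite{GKS}. For three lattices arithmetic obstructions appear \cite{K97,HW,LS}.

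All of this work goes back to a question of Steinhaus \cite{Sie}: do all the rotations of $\ZZ^d$ have a common fundamental domain? Such a domain is called a \textit{Steinhaus set}. Jackson and Mauldin \cite{JM02} proved that Steinhaus sets exist for $d=2$. For $d\ge4$ they do not exist (see \cite{JM03} and \S\ref{four} below). For $d=3$ the published results point to a negative answer. Kolountzakis and Wolff \cite{KW} showed that no Lebesgue measurable set tiles with every rotation of $\ZZ^3$, even up to null sets (see also \cite{KP}). Goldstein and Mauldin \cite{GM} gave heuristic evidence that there is no Steinhaus set in $\RR^3$ at all.

\subsection{Tiling with every rotation}
Our main result solves the problem in $\RR^3$ up to finitely many exceptions among the rational translates of each copy.

\begin{theorem}\label{Main}
There is a set $S\subseteq\RR^3$ with the following property. For every rotation $\rho$ there is a number $C(\rho)<\infty$ such that, for every $x\in\RR^3$, all but at most $C(\rho)$ of the rational translates of $x+\rho\ZZ^3$ contain exactly one point of $S$.
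\end{theorem}

A \textit{Banach measure} is a finitely additive, translation invariant extension of Lebesgue measure to all subsets of $\RR^3$. Such measures exist \cite{TW}, and in \cite{GKS} they were used to study non-measurable fundamental domains. We say that a property holds $\mu$-almost everywhere if every bounded part of the set where it fails has $\mu$-measure $0$.

\begin{corollary}\label{Banach}
For the set $S$ of Theorem \ref{Main}, every rotation $\rho$ and every Banach measure $\mu$ we have
$$
\sum_{k\in\ZZ^3}\one_S(x+\rho k)=1\qquad\text{for $\mu$-almost every }x\in\RR^3 .
$$
\end{corollary}

By \cite{KW} the set $S$ cannot be Lebesgue measurable.

\subsection{Packing with every rotation}
We can also insist that no copy of $\ZZ^3$ contains two points. The exceptions may then be infinite in number, but they remain very rare.

\begin{theorem}\label{Pack}
There is a set $S\subseteq\RR^3$ such that the squared distance of two distinct points of $S$ is never an integer, and such that for every copy $\Lambda$ of $\ZZ^3$ and every $\epsilon>0$ only $O_{\Lambda,\epsilon}(m^{1+\epsilon})$ of the $m^3$ translates of order $m$ of $\Lambda$ miss $S$.
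\end{theorem}

\subsection{Three is the last dimension}\label{four}
Neither theorem holds for $d\ge4$. Let $D\subseteq\ZZ^d$ consist of the vectors whose first four coordinates have even sum, and let $G$ be generated by $\ZZ^d$ and $(\frac12,\frac12,\frac12,\frac12,0,\dots,0)$. Then $G/D\cong(\ZZ/2\ZZ)^2$, and each of the three groups strictly between $D$ and $G$ is a rotation of $\ZZ^d$. Suppose the four cosets of $D$ in a coset of $G$ contain $a_1,\dots,a_4$ points of $S$. The six sums $a_i+a_j$, $i<j$, cannot all equal $1$. So for one of these three lattices a positive proportion of the rational translates are exceptional.

\subsection{The method, and what remains open}
The proofs have an arithmetic part and a geometric part.

In \S\ref{local} we solve the Steinhaus problem exactly in $\QQ_p^3$, for every prime $p$. The solution is obtained by projecting rational points of the unit sphere in $\RR^6$. Selecting short lattice vectors by their class modulo $2$, as we do there, is an idea taken from the construction of ovoids by Conway, Kleidman and Wilson \cite{CKW}.

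In \S\ref{transfer} we show that a construction in $\QQ^3$ which leaves some freedom at each step can be carried out in all congruent copies of $\QQ^3$ at the same time. As in \cite{JM02}, we use a transfinite induction along a decomposition going back to Davies \cite{Dav}. For related work on rational distances see \cite{Kom}. In the plane the induction rests on a theorem about four-bar linkages. Our argument needs no information about linkages in space.

The two parts are put together in \S\ref{proofs}.

We stress that we do not decide whether an exact Steinhaus set exists in $\RR^3$. The geometric part produces no exceptions. All of them come from replacing the $p$-adic points of \S\ref{local} by nearby rational points.

\section{The problem at one prime}\label{local}

We write $x\cdot y$ for the standard bilinear form and $q(x)=x\cdot x$, over any field. A $\ZZ_p$-lattice $M\subseteq\QQ_p^n$ is \textit{self-dual} if $M=\{x: x\cdot M\subseteq\ZZ_p\}$. If $\sigma$ is a rational orthogonal matrix then $\sigma\ZZ_p^n$ is self-dual.

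\begin{theorem}\label{Tp}
For every prime $p$ there is a set $T_p\subseteq\QQ_p^3$, containing $0$, such that
\begin{enumerate}[(i)]
\item $q(t-t')\notin\ZZ_p$ for all distinct $t,t'\in T_p$,
\item $T_p$ meets every coset of every self-dual lattice in $\QQ_p^3$.
\end{enumerate}
\end{theorem}

By (i), the set $T_p$ meets each such coset exactly once.

We use three classical facts.
\begin{itemize}
\item A positive definite unimodular $\ZZ$-lattice of rank at most $7$ has an orthonormal basis \cite{Kne}, \cite[\S106]{OM}.
\item For odd $p$, two unimodular forms over $\ZZ_p$ with the same rank and determinant are isometric \cite[\S92]{OM}.
\item The orthogonal group of a nondegenerate form over $\QQ_p$ is transitive on the vectors of norm $1$ (Witt's theorem \cite[\S42]{OM}).
\end{itemize}

\subsection{Rational points on a sphere}
Let $p$ be odd. Put $e=(1,0,0,0,0,0)$ and $w=(1,1,1,1,1,1)$, and define
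$$
Y=\{y\in\ZZ[1/p]^6:\ q(y)=1,\ \ y\equiv e\ \text{ or }\ y\equiv e+w \pmod 2\}.
$$

\begin{lemma}\label{sphere}
(a) If $y,y'\in Y$ and $y\cdot y'\in\ZZ_p$ then $y'=\pm y$.

(b) Every self-dual lattice $M\subseteq\QQ_p^6$ contains a point of $Y$.
\end{lemma}

\begin{proof}
(a) The number $y\cdot y'$ lies in $\ZZ[1/p]\cap\ZZ_p=\ZZ$, and $y,y'$ are unit vectors of $\RR^6$. So either $y'=\pm y$ or $y\cdot y'=0$. Suppose the latter. If $y\equiv y'\pmod2$ then $y\cdot y'\equiv q(y)\equiv1\pmod 2$, which is false. Otherwise all six coordinates of $y+y'$ are $2$-adic units, so $q(y+y')\equiv6\pmod8$. This is also false, since $q(y+y')=2$.

(b) The lattice $\Gamma=\ZZ[1/p]^6\cap M$ has completion $M$ at $p$ and completion $\ZZ_\ell^6$ at every prime $\ell\ne p$. It is therefore unimodular, and it has an orthonormal basis $f_1,\dots,f_6$. This is also a basis of $\ZZ_2^6$. Write $e=\sum c_if_i$ with $c_i\in\ZZ_2$. Reducing $\sum c_i^2=1$ modulo $4$, we see that either one or five of the $c_i$ are odd. Moreover $w\equiv\sum f_i\pmod2$, because $w\cdot f_i\equiv q(f_i)=1\pmod 2$. Hence $e$ or $e+w$ is congruent to one of the $f_i$, and this $f_i$ lies in $Y\cap M$.
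\end{proof}

\subsection{From the sphere to flat space}
The idea is to regard $\QQ_p^3$ as a paraboloid lying on the sphere $q=1$ of $\QQ_p^6$, and to project onto it the points of $Y$ that are close to it. Each coset in $\QQ_p^3$ gives a self-dual lattice in $\QQ_p^6$, and so a point of $Y$. We position the paraboloid next to $e$, and this forces the point we obtain to be one of those that can be projected.

\begin{proof}[\textbf{Proof of Theorem \ref{Tp}}]
Let $p=2$. A sum of three squares, not all even, is not divisible by $4$. So $q(x)\in\ZZ_2$ only if $x\in\ZZ_2^3$, and $\ZZ_2^3$ is the only self-dual lattice. Any set of coset representatives for $\ZZ_2^3$ that contains $0$ will do.

Let $p$ be odd. On the space of quadruples $(c,a,x,b)$, with $c,a,b\in\QQ_p$ and $x\in\QQ_p^3$, consider the form
$$
\langle(c,a,x,b),(c',a',x',b')\rangle=cc'+ab'+a'b-x\cdot x'.
$$
It is unimodular of determinant $1$, so we may identify this space isometrically with $\QQ_p^6$. By Witt's theorem we can do so in such a way that
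$$
e=(1,0,0,1/p).
$$
In these coordinates define
$$
T_p=\{x/a:\ (c,a,x,b)\in Y,\ c\in\ZZ_p,\ a\in\ZZ_p^\times\}.
$$

Let $t=x/a$ come from $y=(c,a,x,b)$. The equation $\langle y,y\rangle=1$ gives
$$
b=\frac{1-c^2}{2a}+\frac a2\,q(t).
$$
If $t'$ comes from $y'$ in the same way, it follows that
$$
\langle y,y'\rangle\equiv\frac{aa'}2\,q(t-t')\pmod{\ZZ_p}.
$$
Thus $q(t-t')\in\ZZ_p$ implies $y'=\pm y$ by Lemma \ref{sphere}(a), and then $t=t'$. This proves (i).

For (ii), let $L\subseteq\QQ_p^3$ be self-dual and $u\in\QQ_p^3$. The map
$$
(c,a,x,b)\mapsto\Bigl(c,\ a,\ x-au,\ b-x\cdot u+\frac a2\,q(u)\Bigr)
$$
is an isometry, so the preimage $M$ of $\ZZ_p\times\ZZ_p\times L\times\ZZ_p$ is self-dual. By Lemma \ref{sphere}(b) there is a point $y=(c,a,x,b)\in Y\cap M$. Since $e\notin M$ we have $y\ne\pm e$, and Lemma \ref{sphere}(a) gives
$$
c+\frac ap=\langle y,e\rangle\notin\ZZ_p .
$$
As $c,a\in\ZZ_p$, this means that $a$ is a unit. Hence $x/a\in T_p$, and $x/a-u\in L$.

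Finally, (i) and (ii) are invariant under translation, so we may assume that $0\in T_p$.
\end{proof}

\section{From $\QQ^3$ to $\RR^3$}\label{transfer}

A \textit{rational space} is a set $V=g\QQ^3$, where $g$ is an isometry of $\RR^3$. Every copy of $\ZZ^3$ lies in a rational space, together with its rational translates. For each $V$ fix one isometry $g_V$ with $V=g_V\QQ^3$.

A \textit{grid} is a set $u+N\ZZ^3$ with $u\in\QQ^3$ and $N$ a positive integer. A \textit{rule} is a function $\Phi$ that assigns a grid $\Phi(X;x_1,\dots,x_{n-1})$ to every set $X\subseteq\QQ^3$ of at most two points and every finite, possibly empty, sequence $x_1,\dots,x_{n-1}$ in $\QQ^3$.

\begin{theorem}\label{Transfer}
For every rule $\Phi$ there is a set $S\subseteq\RR^3$ with the following properties.
\begin{enumerate}[(a)]
\item For every rational space $V$ we have
$$
g_V^{-1}(S\cap V)=X\cup\{x_1,x_2,\dots\},
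$$
where $|X|\le2$, the points $x_n$ are distinct and lie outside $X$, and $x_n\in\Phi(X;x_1,\dots,x_{n-1})$ for all $n$.
\item If two distinct points of $S$ have rational squared distance, then they lie in a rational space $V$ in which at least one of them is a point $g_Vx_n$.
\end{enumerate}
\end{theorem}

Here is the plan. We fill the rational spaces by transfinite induction. A point placed in $V$ will have irrational squared distance from all earlier points outside $V$, and this will leave at most two points in any space that has not yet been treated. The difficulty is that the earlier points, which may be uncountably many, could forbid all of $V$. We show that finitely many countable stages account for nearly all the points that matter to $V$. Within one countable stage we can protect all later spaces at once, because they fall into countably many types.

\subsection{Thin sets and rational distances}
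Call $B\subseteq\QQ^3$ \textit{thin} if, for every $m$, it has $o(R^3)$ points in $\frac1m\ZZ^3\cap[-R,R]^3$ as $R\to\infty$. A plane has at most $(2mR+1)^2$ such points, so subsets of planes are thin. A finite union of thin sets is thin, and no grid is thin.

An isometry $g(x)=Ax+b$ is \textit{defined over} a subfield $K\subseteq\RR$ if its twelve coefficients lie in $K$. Equivalently, $g\QQ^3\subseteq K^3$. Recall that a subfield of $\RR$ is real closed exactly when it contains all real numbers that are algebraic over it.

\begin{lemma}\label{geom}
(a) If $g$ is not defined over $K$ then $g\QQ^3\cap K^3$ lies on a line. The intersection of two different rational spaces lies on a line.

(b) If $K$ is real closed and $y\in\RR^3\setminus K^3$, then the points $z\in K^3$ with $|y-z|^2\in\QQ$ lie on a line.

(c) If $z\notin g\QQ^3$ then the points $x\in\QQ^3$ with $|gx-z|^2\in\QQ$ lie on a plane.
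\end{lemma}

\begin{proof}
(a) Three non-collinear points of $g\QQ^3\cap K^3$ give independent vectors $u,v\in\QQ^3$ with $Au,Av\in K^3$. Then $A(u\times v)=\pm Au\times Av\in K^3$, so $A$, and therefore $b$, has entries in $K$. For the second claim apply the first to $g_{V'}^{-1}g_V$ and $K=\QQ$.

(b) Three non-collinear such points would place $y$ on a line and on a sphere, both defined over $K$. Then $y$ would be algebraic over $K$.

(c) Four affinely independent such points would give three independent linear equations over $\QQ$ for $g^{-1}z$.
\end{proof}

For $Z\subseteq\RR^3$ and an isometry $g$ put
$$
B(Z,g)=\{x\in\QQ^3:\ |gx-z|^2\in\QQ\ \text{ for some } z\in Z\setminus g\QQ^3\}.
$$
These are the points that $Z$ forbids us to use in $g\QQ^3$.

Let $\mathbf e(g)\in\RR^J$ be the vector that lists the number $1$, the coefficients of $g$, and all products of two coefficients. For a subfield $K$ let
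$$
R_K(g)=\{c\in K^J:\ c\cdot\mathbf e(g)=0\}.
$$
We call this subspace the \textit{type} of $g$ over $K$. If $K$ is countable there are only countably many types. There is a vector $P$ of polynomials with integer coefficients such that
\begin{equation}\label{P}
|gx-z|^2-r=P(x,z,r)\cdot\mathbf e(g).
\end{equation}
The coordinates of $gx-z$ have a similar form. So for $x\in\QQ^3$, $z\in K^3$ and $r\in\QQ$, the type of $g$ decides whether $|gx-z|^2=r$ and whether $gx=z$. In particular it decides whether $g$ is defined over $K$, and for $Z\subseteq K^3$ it determines $B(Z,g)$.

\begin{lemma}\label{descent}
Let $K\subseteq F$ be real closed subfields of $\RR$, and suppose that $R_F(g)$ has a basis in $K^J$. If $x\in\QQ^3$, $gx\notin F^3$, $z\in F^3$ and $|gx-z|^2\in\QQ$, then $z\in K^3$.
\end{lemma}

\begin{proof}
Let $r=|gx-z|^2$. By \eqref{P},
$$
\{z'\in F^3:\ |gx-z'|^2=r\}=\{z'\in F^3:\ P(x,z',r)\in R_F(g)\}.
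$$
The right side is the set of solutions in $F^3$ of a system of polynomial equations with coefficients in $K$. The left side lies on a sphere and, by Lemma \ref{geom}(b), on a line. So it has at most two points. By Tarski's transfer principle \cite[Chapter 5]{BCR}, a system over $K$ with finitely many solutions in $F^3$ has the same number of solutions in $K^3$. Hence $z\in K^3$.
\end{proof}

\subsection{Exhausting $\RR$ by countable fields}
The next lemma is the decomposition of Davies in the form that we need.

\begin{lemma}\label{davies}
Every real closed field $E\subseteq\RR$ has a well-ordered family $(K_\alpha)$ of countable real closed subfields with the following properties.
\begin{enumerate}[(i)]
\item Every finite subset of $E$ lies in some $K_\alpha$.
\item For every $\alpha$ there are finitely many real closed fields $F_1,\dots,F_s$, $s\ge0$, such that every $K_\beta$ with $\beta<\alpha$ is contained in some $F_i$, and every finite subset of $F_i$ lies in some $K_\beta\subseteq F_i$ with $\beta<\alpha$.
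\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\kappa=|E|$. If $E$ is countable take the family with the single member $E$. Otherwise enumerate $E$ in order type $\kappa$, and for $\xi<\kappa$ let $E_\xi$ be the smallest real closed subfield containing the first $\xi$ elements. Then $|E_\xi|<\kappa$, so each $E_\xi$ has a suitable family. Place these families one after the other, in the order of $\xi$. Property (i) is clear. For a member of the $\xi$-th family, property (ii) holds with the fields supplied by that family together with, if $\xi>0$, the field $\bigcup_{\eta<\xi}E_\eta$.
\end{proof}

Fix such a family for $E=\RR$. A rational space is \textit{new at $\alpha$} if it is contained in $K_\alpha^3$ but in no $K_\beta^3$ with $\beta<\alpha$. Every rational space is new at exactly one $\alpha$, and only countably many are new at any given $\alpha$.

We shall construct countable sets $S_\alpha$ such that
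\begin{equation}\label{fresh}
S_\alpha\subseteq K_\alpha^3\setminus\bigcup_{\beta<\alpha}K_\beta^3
\end{equation}
and
\begin{equation}\label{protect}
B(S_\alpha,g)\ \text{ is thin for every $g$ that is not defined over $K_\alpha$.}
\end{equation}
Write $S_{<\alpha}=\bigcup_{\beta<\alpha}S_\beta$. The key point is that these two conditions control the whole of $S_{<\alpha}$.

\begin{lemma}\label{key}
Suppose that \eqref{fresh} and \eqref{protect} hold at all stages $\beta<\alpha$, and that $g$ is not defined over any $K_\beta$ with $\beta<\alpha$. Then $B(S_{<\alpha},g)$ is thin, and so is the set of $x\in\QQ^3$ with $gx\in\bigcup_{\beta<\alpha}K_\beta^3$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Take $F_1,\dots,F_s$ from Lemma \ref{davies}(ii). The isometry $g$ is not defined over any $F_i$, for otherwise its coefficients would lie in an earlier $K_\beta$. By Lemma \ref{geom}(a) the set
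$$
W=\{x\in\QQ^3:\ gx\in F_1^3\cup\dots\cup F_s^3\}
$$
lies on finitely many lines. This proves the second claim.

For each $i$ choose $\beta_i<\alpha$ such that $K_{\beta_i}$ is contained in $F_i$ and contains the entries of a basis of $R_{F_i}(g)$. Let $x\in B(S_{<\alpha},g)\setminus W$, and let $z\in S_{<\alpha}$ be a point that forbids it. Then $z\in F_i^3$ for some $i$. Lemma \ref{descent} gives $z\in K_{\beta_i}^3$, so by \eqref{fresh} the point $z$ was added no later than at stage $\beta_i$. Hence
$$
B(S_{<\alpha},g)\subseteq W\cup\bigcup_{i=1}^s\Bigl(B(S_{<\beta_i},g)\cup B(S_{\beta_i},g)\Bigr).
$$
This is a finite union of thin sets, by the inductive hypothesis and \eqref{protect}.
\end{proof}

\subsection{The construction}

\begin{proof}[\textbf{Proof of Theorem \ref{Transfer}}]
We describe stage $\alpha$. If no space is new at $\alpha$, put $S_\alpha=\emptyset$. Otherwise let $V_1,V_2,\dots$ be a sequence of spaces new at $\alpha$ in which each of them occurs infinitely often. Let $g_1,g_2,\dots$ represent all the types over $K_\alpha$ of isometries that are not defined over $K_\alpha$.

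At step $j$ we \textit{visit} the space $V=V_j$ and choose a point $z_j\in V$. Let $g_VX$ be the set of points that had been chosen, at any stage, before the first visit to $V$ and that lie in $V$. We show below that $|X|\le2$. Let $g_Vx_1,\dots,g_Vx_{n-1}$ be the points chosen at the previous visits to $V$. We take $z_j=g_Vx_n$, with $x_n\in\Phi(X;x_1,\dots,x_{n-1})$, subject to four conditions.
\begin{enumerate}[(1)]
\item The point $z_j$ lies in no $K_\beta^3$ with $\beta<\alpha$, and in no $V_i\ne V$ with $i<j$.
\item We have $|z_j-z|^2\notin\QQ$ for every point $z\notin V$ chosen earlier, at any stage.
\item The point $x_n$ is not in $X\cup\{x_1,\dots,x_{n-1}\}$, nor on a line through two points of this set.
\item We have $|g_iu-z_j|^2\notin\QQ$ whenever $i\le j$, $u\in\frac1{j!}\ZZ^3\cap[-2^j,2^j]^3$ and $g_iu\notin K_\alpha^3$.
\end{enumerate}
Each condition excludes a thin set of values of $x_n$. For (1) this follows from Lemmas \ref{key} and \ref{geom}(a). For (2) it follows from Lemma \ref{key} for the points of earlier stages, and from Lemma \ref{geom}(c) for the finitely many points of the present stage. Condition (3) excludes finitely many lines, and so does (4), by Lemma \ref{geom}(b). A grid is not thin, so $x_n$ can be chosen.

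Put $S_\alpha=\{z_1,z_2,\dots\}$ and, at the end, $S=\bigcup_\alpha S_\alpha$. Condition (1) gives \eqref{fresh}. It also shows that, once $V$ has been visited, no visit to another space adds a point to $V$, at this stage or later. So in (3) all the earlier points of $V$ are taken into account.

\smallskip
\textit{The bound $|X|\le2$.} Suppose that three points $z,z',z''\in V$ were chosen, in this order, before the first visit to $V$. Let $z''$ be chosen at a visit to $V'$, so that $V'\ne V$. The squared distances between the three points are rational, hence $z,z'\in V'$ by (2). By (3) the three points are not collinear. They all lie in $V\cap V'$, which contradicts Lemma \ref{geom}(a).

\smallskip
\textit{Condition \eqref{protect}.} It is enough to check it for $g=g_i$. Apart from the points $u$ with $g_iu\in K_\alpha^3$, which lie on a line, the set $B(S_\alpha,g_i)$ is the union of the sets
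$$
\Pi_j=\{u\in\QQ^3:\ g_iu\notin K_\alpha^3,\ |g_iu-z_j|^2\in\QQ\}
$$
over those $j$ with $z_j\notin g_i\QQ^3$. Each of these lies on a plane, by Lemma \ref{geom}(c). Fix $m$. If $j\ge\max(i,m)$ and $2^j\ge R$, then $\Pi_j$ misses $\frac1m\ZZ^3\cap[-R,R]^3$ by (4). So only $O(\log R)$ of the $\Pi_j$ meet this set, and together they contain $O(R^2\log R)$ of its points. This proves \eqref{protect} and completes the induction.

\smallskip
Property (a) now holds by construction. For (b), let $V$ be the space that was being visited when the later of the two points was chosen. The earlier point lies in $V$ by (2).
\end{proof}

\section{Proofs of Theorems \ref{Main} and \ref{Pack}}\label{proofs}

\subsection{An exact solution with $p$-adic coordinates}
Let $T$ be the countable set of families $t=(t_p)_p$, indexed by the primes, with $t_p\in T_p$ for all $p$ and $t_p=0$ for all but finitely many $p$. Fix an enumeration of $T$. Fix also an enumeration $L_1,L_2,\dots$ of the lattices $\sigma\ZZ^3$, where $\sigma$ is a rational orthogonal matrix.

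Let $L$ be one of these lattices. Its completions $L\otimes\ZZ_p$ are self-dual, they equal $\ZZ_p^3$ for all but finitely many $p$, and
$$
\QQ^3/L\cong\bigoplus_p\QQ_p^3/(L\otimes\ZZ_p).
$$
So each $t\in T$ determines a coset $[t]_L\in\QQ^3/L$. By Theorem \ref{Tp},
\begin{equation}\label{bij}
t\mapsto[t]_L\ \text{ is a bijection from $T$ onto $\QQ^3/L$.}
\end{equation}

For $t\in T$ and $N\ge1$ the set
$$
U(t,N)=\{x\in\QQ^3:\ x-t_p\in N\ZZ_p^3\ \text{ for all }p\}
$$
is a grid, by the Chinese remainder theorem. Clearly
\begin{equation}\label{approx}
U(t,N)\subseteq[t]_L\qquad\text{if }N\ZZ^3\subseteq L .
\end{equation}

We choose the isometries $g_V$ so that rational spaces which are translates of each other have the same linear part. To do this, pick for each group $\rho\QQ^3$ one rotation $\rho_0$ with $\rho_0\QQ^3=\rho\QQ^3$, and use it for all translates of that group. Then for every rotation $\rho$ there is an index $j(\rho)$ with $\rho\ZZ^3=\rho_0L_{j(\rho)}$. For every $x$, the rational translates of $x+\rho\ZZ^3$ are exactly the images under $g_V$ of the cosets of $L_{j(\rho)}$ in $\QQ^3$, where $V=x+\rho\QQ^3$.

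\subsection{Tiling}

\begin{proof}[\textbf{Proof of Theorem \ref{Main}}]
Let $t^1,t^2,\dots$ be the enumeration of $T$, and choose $N_n$ with $N_n\ZZ^3\subseteq L_1\cap\dots\cap L_n$. Apply Theorem \ref{Transfer} to the rule
$$
\Phi(X;x_1,\dots,x_{n-1})=U(t^n,N_n).
$$
Fix $x$ and $\rho$, and put $V=x+\rho\QQ^3$, $j=j(\rho)$ and $L=L_j$. By \eqref{approx} we have $x_n\in[t^n]_L$ for all $n\ge j$. By \eqref{bij}, every coset of $L$ contains exactly one point of $X\cup\{x_1,x_2,\dots\}$, with the possible exception of the cosets $[t^1]_L,\dots,[t^{j-1}]_L$ and of those that meet $X\cup\{x_1,\dots,x_{j-1}\}$. There are at most $2j$ such cosets, so we may take $C(\rho)=2j(\rho)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{Banach}}]
Let $E$ be the set of $x$ for which $x+\rho\ZZ^3$ does not contain exactly one point of $S$, and let $Q=\rho[0,1)^3$. The set $E$ is $\rho\ZZ^3$-periodic. Any translate of $Q$ can be cut into finitely many boxes that reassemble into $Q$ by translations in $\rho\ZZ^3$. Hence $\mu((E-v)\cap Q)=\mu(E\cap Q)$ for every $v\in\RR^3$. By Theorem \ref{Main} the $m^3$ sets $E-\rho k/m$, with $k\in\{0,\dots,m-1\}^3$, cover each point at most $C(\rho)$ times. Finite additivity gives
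$$
m^3\mu(E\cap Q)\le C(\rho)\mu(Q)=C(\rho).
$$
Letting $m\to\infty$ we get $\mu(E\cap Q)=0$, and periodicity finishes the proof.
\end{proof}

\subsection{Packing}
To obtain a packing we omit the elements of $T$ that conflict with a point already chosen. Define the \textit{shadow} of $z\in\QQ^3$ by
$$
\Sh(z)=\{t\in T:\ q(t_p-z)\in\ZZ_p\ \text{ for all }p\}.
$$
The \textit{height} $h(t)$ of $t\in T$ is the least positive integer $m$ with $mt_p\in\ZZ_p^3$ for all $p$. The height $h(z)$ of $z\in\QQ^3$ is the least common denominator of its coordinates. By \eqref{bij}, exactly $m^3$ elements of $T$ have height dividing $m$. As usual, $\omega(m)$ is the number of primes dividing $m$.

\begin{lemma}\label{shadow}
If $h(z)$ divides $m$, then at most $2^{\omega(m)}m$ elements of $\Sh(z)$ have height dividing $m$.
\end{lemma}

\begin{proof}
Let $p^k$ be the exact power of $p$ dividing $m$. We count the possible values of $u=t_p-z\in p^{-k}\ZZ_p^3$. At most one of them lies in $\ZZ_p^3$. If $k=0$ or $p=2$ there are no others.

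Let $p$ be odd, and let $u$ have order $p^i$ modulo $\ZZ_p^3$, where $1\le i\le k$. Since $q(u)\in\ZZ_p$, the primitive vector $p^iu$ defines a point of the projective conic $q=0$ over $\ZZ/p^i\ZZ$. This conic has $(p+1)p^{i-1}$ points. If $u$ and $u'$ define the same point then $u'=\lambda u+l$, with $\lambda\in\ZZ_p^\times$ and $l\in\ZZ_p^3$. From $q(u),q(u')\in\ZZ_p$ we get $u\cdot l\in\ZZ_p$, and then $q(u'-u)\in\ZZ_p$. Theorem \ref{Tp}(i) gives $u'=u$. So the number of values of $t_p$ is at most
$$
1+\sum_{i=1}^k(p+1)p^{i-1}\le2p^k .
$$
Multiplying over the primes that divide $m$ proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Pack}}]
We define a rule. Given $X$ and $x_1,\dots,x_{n-1}$, put $Z=X\cup\{x_1,\dots,x_{n-1}\}$. By Lemma \ref{shadow}, finitely many shadows cannot cover $T$. Let $t=t(n)$ be the first element of $T$ that lies in no $\Sh(z)$ with $z\in Z$. Choose $N$ so that $N\ZZ^3\subseteq L_1\cap\dots\cap L_n$ and so that every $x\in U(t,N)$ satisfies
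\begin{enumerate}[(A)]
\item $q(x-z)\notin\ZZ$ for all $z\in Z$,
\item $t'\notin\Sh(x)$ for all $t'\in T\setminus\{t\}$ with $h(t')\le2^{n\,h(t)}$.
\end{enumerate}
Such an $N$ exists. For each $z$ in (A) there is a prime with $q(t_p-z)\notin\ZZ_p$, by the choice of $t$. For each $t'$ in (B) there is a prime with $q(t_p-t'_p)\notin\ZZ_p$, by Theorem \ref{Tp}(i). These are finitely many open conditions on the $t_p$, so they persist when $t_p$ is replaced by $x\in U(t,N)$ with $N$ sufficiently divisible. Set $\Phi(X;x_1,\dots,x_{n-1})=U(t,N)$, and let $S$ be given by Theorem \ref{Transfer}.

By (A) and Theorem \ref{Transfer}(b), no two distinct points of $S$ have integer squared distance.

It remains to count the translates that miss $S$. Let $\Lambda=g_V(u+L_j)$ be a copy of $\ZZ^3$, and write $g_V^{-1}(S\cap V)=X\cup\{x_1,x_2,\dots\}$. Choose $m_0$ with $m_0u\in\ZZ^3$ and $m_0L_j\subseteq\ZZ^3$, and put $M=m_0m$. The translates of order $m$ of $\Lambda$ correspond to cosets $[t]_{L_j}$ for which $h(t)$ divides $M$. If $t=t(n)$ with $n\ge j$, this coset contains $x_n$. So, with fewer than $j$ exceptions, a translate that misses $S$ comes from an element $t$ that is not of the form $t(n)$.

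Since $t(n)\in\Sh(x_n)$, the elements $t(n)$ move strictly forward in the enumeration of $T$. Hence every $t\in T$ lies in the shadow of some point of $X\cup\{x_1,x_2,\dots\}$. Suppose that $t\in\Sh(x_n)$, that $t\ne t(n)$ and that $h(t)$ divides $M$. Since $h(x_n)=h(t(n))$, condition (B) gives $M>2^{n\,h(x_n)}$. Thus both $n$ and $h(x_n)$ are at most $\log_2M$.

It follows that the elements $t$ we must count lie in the shadows of at most $2+\log_2M$ points $z$, each of height $O_\Lambda(1+\log M)$. Apply Lemma \ref{shadow} to each such $z$, with $Mh(z)$ in place of $m$. Since $2^{\omega(k)}=O_\epsilon(k^\epsilon)$ for every $\epsilon>0$, the total is $O_{\Lambda,\epsilon}(m^{1+\epsilon})$.
\end{proof}

\end{document}
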